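\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\proof{\noindent{\bf Proof --~}}
\def\cqfd{\hfill$\square$\medskip}
\def\PiP{\Pi_2^{\mathrm p}}
\def\NP{\mathrm{NP}}
\def\coNP{\mathrm{coNP}}
\def\Asym{\mathrm{Asym}}
\def\eps{\varepsilon}
\def\phi{\varphi}

\begin{document}

\begin{center}
{\LARGE The complexity of critical\\[2mm] kernel-imperfect digraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract:}
A digraph is critical kernel-imperfect if it has no kernel while each
of its proper induced subdigraphs has one. The problem of describing
these digraphs goes back to the early 1980s, and it has been solved
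only inside special families. We prove that recognizing them is
$\PiP$-complete. This remains true for oriented graphs of maximum
degree three and arbitrarily large girth, and for planar digraphs of
maximum degree seven. Hence, unless $\NP=\coNP$, they have no
characterization by short certificates in either class. As a
corollary, unless $\mathrm P=\NP$, no polynomial-time algorithm finds a
kernel in every kernel-perfect digraph of either class.

\section{Introduction}

A \emph{kernel} of a digraph is an independent set of vertices that
receives an arc from every other vertex. Kernels come from game theory
\cite{NM44}, and they are also a basic tool in list colouring
\cite{G95}. A directed cycle of odd length has no kernel, and deciding
whether a kernel exists is $\NP$-complete \cite{C73}, even for planar
digraphs of maximum degree three \cite{F81}. Most existence theorems
give more than a single kernel: they show that the digraph is
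\emph{kernel-perfect}, which means that all its induced subdigraphs
have a kernel. This holds for digraphs without odd directed cycles
\cite{R53}, for digraphs in which every directed cycle has a reversible
arc \cite{D80}, and for clique-acyclic superorientations of perfect
graphs \cite{BG96}.

The minimal digraphs that are not kernel-perfect are called
\emph{critical kernel-imperfect}. They play the role that odd holes and
odd antiholes play for perfect graphs \cite{CRST06}. A long-standing
problem of the theory (see \cite{DM81,GN86,BD90}) is therefore:
\emph{what are the critical kernel-imperfect digraphs, and how can they
be recognized?}

Two kinds of partial answers are known. On the one hand, these digraphs
have been listed inside several families that generalize tournaments or
transitive digraphs \cite{GO16,GO18,BGH24}. Among locally semicomplete
digraphs, for instance, they can be recognized in polynomial time
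\cite{GO16}. On the other hand, Galeana-S\'anchez and Neumann-Lara showed
that they are very diverse, since every kernel-perfect digraph is an
induced subdigraph of one of them \cite{GN91,GN94}. Concerning
complexity, Andres and Hochst\"attler \cite{AH15} proved that
clique-acyclicity is $\coNP$-complete for superorientations of perfect
graphs, so by \cite{BG96} kernel-perfectness is $\coNP$-hard. This says
nothing about the recognition of the minimal obstructions, which in that
class are explicit orientations of complete graphs. To our knowledge, no
hardness result for this recognition problem has been published.

We determine its complexity: it is complete for the class $\PiP$ of the
polynomial hierarchy (Theorem~\ref{thm:main}). We then show that sparse
digraphs are as hard as general ones. The problem is still
$\PiP$-complete for oriented graphs of maximum degree three and
arbitrarily large girth (Theorem~\ref{thm:cubic}), where the degree
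bound is optimal, and for planar digraphs of bounded degree
(Theorem~\ref{thm:planar}).

The main difficulty is that a reduction must control \emph{all} induced
subdigraphs, including those in which its gadgets are damaged. In
particular, it cannot use an induced odd cycle to enforce a constraint.
We place the whole construction along one long directed cycle, in such a
way that any unintended deletion opens this cycle and creates a kernel.

Section 2 contains the definitions and a classical lemma. The main
theorem is proved in Section~3, and its two sparse variants in
Section~4. Section 5 discusses what remains open.

\section{Definitions}

Digraphs are finite, without loops or parallel arcs. An arc $uv$ is
\emph{single} if $vu$ is not an arc. Otherwise $u$ and $v$ are joined by
a \emph{digon}, and we write $u\leftrightarrow v$. An \emph{oriented
graph} is a digraph without digons. We denote by $\Asym(D)$ the spanning
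subdigraph of $D$ formed by its single arcs. Adjacency, independence,
degree, girth and planarity refer to the underlying simple graph.

\begin{definition}
A \emph{kernel} of $D$ is an independent set $K$ such that every vertex
outside $K$ has an out-neighbour in $K$. The digraph $D$ is
\emph{kernel-perfect} if all its induced subdigraphs have a kernel. It
is \emph{critical kernel-imperfect}, or simply \emph{critical}, if it
has no kernel and all its proper induced subdigraphs have one.
\end{definition}

\begin{remark}
\emph{A digraph without a kernel has a critical induced subdigraph. So a
digraph without a kernel is critical as soon as none of its proper
induced subdigraphs is critical.}
\end{remark}

\begin{definition}
Let $S$ be an independent set. An arc $sw$ with $s\in S$ is
\emph{answered} if $w$ has an out-neighbour in $S$. The set $S$ is a
\emph{semikernel} if all the arcs leaving $S$ are answered.
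\end{definition}

\begin{remark}
\emph{Every kernel is a semikernel. An arc that belongs to a digon is
always answered, so only single arcs have to be examined.}
\end{remark}

Semikernels and the first half of the next lemma are due to Neumann-Lara
\cite{N71}. The second half is due to Galeana-S\'anchez and Neumann-Lara
\cite{GN86}. We recall the short proof.

\begin{lemma}\label{lem:classical}
If $D$ is critical, then $D$ has no non-empty semikernel, and $\Asym(D)$
is strongly connected. In particular, every vertex has an entering and a
leaving single arc.
\end{lemma}

\proof
Suppose that $S$ is a non-empty semikernel. Delete $S$ and all the
vertices that have an out-neighbour in $S$. The remaining digraph has a
kernel $K$, and none of its vertices is adjacent to $S$. So $S\cup K$ is
a kernel of $D$, a contradiction. If $\Asym(D)$ is not strongly
connected, there is a non-empty proper subset $X$ of the vertices that
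no single arc leaves. A kernel of $D[X]$ is then a non-empty semikernel
of $D$, again a contradiction. Finally, $D$ has at least two vertices,
which gives the last assertion.
\cqfd

\begin{example}\label{ex:circulant}
Take the directed cycle $i\to i+1$ on $\mathbb Z_N$, with $N\geq4$, and
add the digons $i\leftrightarrow i+2$. This is one of the classical
circulant examples (see \cite{GN86}). By Lemma~\ref{lem:classical}, no
proper induced subdigraph is critical. If $i$ belongs to a semikernel,
then the arc $i\to i+1$ can only be answered by $i+3$. Hence the digraph
is critical if and only if $3$ does not divide $N$.
\end{example}

\section{Main result}

\begin{theorem}\label{thm:main}
Deciding whether a digraph is critical kernel-imperfect is
$\PiP$-complete.
\end{theorem}

A $\PiP$-complete problem belongs to $\NP\cup\coNP$ only if $\NP=\coNP$.
The theorem therefore excludes, under this standard hypothesis, any
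description comparable to that of the minimal imperfect graphs:

\begin{corollary}\label{cor:certificates}
Unless $\NP=\coNP$, neither the critical digraphs nor the non-critical
digraphs are characterized by certificates that can be checked in
polynomial time.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses a piece of the digraph of
Example~\ref{ex:circulant}, in which semikernels advance by steps of
three. One of the three residue classes carries an instance of the
problem of finding a path that avoids forbidden pairs \cite{GMO76}. We
need this problem in the following form. Let $m\geq1$ and
$\Lambda=\{1,\dots,m\}\times\{0,1\}$.

\begin{definition}
A \emph{track} $T$ consists of \emph{sites} $1,\dots,n$, together with:
\begin{itemize}
\item a set of \emph{jumps}, which are ordered pairs of sites $(i,j)$
with $j\geq i+2$;
\item a set of \emph{conflicts}, which are unordered pairs of distinct
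sites;
\item for each $\lambda\in\Lambda$, a \emph{guard} $g(\lambda)$ and a
\emph{probe} $p(\lambda)$. These $4m$ sites are distinct and are called
\emph{terminals}. We require that $g(\lambda)<p(\lambda)$ and that
$\{g(\lambda),p(\lambda)\}$ is a conflict.
\end{itemize}
A \emph{route} is a set of sites $1=i_1<\dots<i_q=n$ that contains no
conflict, and in which each pair $(i_h,i_{h+1})$ is either a pair of
consecutive sites or a jump.
\end{definition}

\begin{definition}
The digraph $D(T)$ consists of a directed path
\[
Q=(c_0,\ a_1,b_1,c_1,\ \dots,\ a_n,b_n,c_n,\ a_{n+1},b_{n+1}),
\]
vertices $y_1,\dots,y_{m-1}$, and vertices $x_\lambda$
$(\lambda\in\Lambda)$ called \emph{twins}. We set $y_0=b_{n+1}$ and
$y_m=c_0$. The single arcs are those of $Q$ and, for each
$\lambda=(k,\eps)\in\Lambda$, the arcs
\[
y_{k-1}\to x_\lambda,\qquad x_\lambda\to y_k,\qquad
a_{p(\lambda)}\to x_\lambda .
\]
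Any two vertices at distance two on $Q$ are joined by a digon. The other
digons are $b_i\leftrightarrow a_j$ for each jump $(i,j)$,
$a_i\leftrightarrow a_j$ for each conflict $\{i,j\}$, and
$a_{g(\lambda)}\leftrightarrow x_\lambda$ for each $\lambda\in\Lambda$.
\end{definition}

An induced subdigraph of $D(T)$ is \emph{wide} if it is obtained by
deleting, for each $k$, at most one of the twins $x_{k,0},x_{k,1}$, and
nothing else. In particular, $D(T)$ is wide. The next lemma shows that
the other induced subdigraphs can be ignored.

\begin{lemma}\label{lem:wide}
Every critical induced subdigraph of $D(T)$ is wide.
\end{lemma}

\proof
Let $F$ be a critical induced subdigraph. We use
Lemma~\ref{lem:classical} throughout. Every directed cycle of single arcs
passes through $c_0$, so $c_0\in F$. Every other vertex of $Q$ has just
one entering single arc, so $F$ meets $Q$ in an initial segment. Since
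each vertex of $F$ has a leaving single arc, we also have the following
property for $1\leq k\leq m$: if $y_{k-1}\in F$ then $F$ contains a twin
$x_{k,\eps}$, and if $x_{k,\eps}\in F$ then $y_k\in F$. Hence $F$ is wide
if it contains all of $Q$.

Suppose that it does not. The last vertex of the initial segment has a
leaving single arc in $F$ that is not an arc of $Q$. So this vertex is
$a_p$ with $p=p(k,\eps)$ and $x_{k,\eps}\in F$. It follows that
$y_k,\dots,y_m\in F$. Let $g=g(k,\eps)$ and
\[
S=\{y_k,\dots,y_m\}\cup\{c_0,\dots,c_{g-1}\}\cup\{a_p\}.
\]
Since $g<p$, this set is independent and contained in $F$. We check that
the single arcs of $F$ leaving $S$ are answered. For $k\leq l<m$, an arc
from $y_l$ to a twin is answered by $y_{l+1}$. For $i<g-1$, the arc
$c_i\to a_{i+1}$ is answered by $c_{i+1}$. The arc $c_{g-1}\to a_g$ is
answered by $a_p$, because $\{g,p\}$ is a conflict. The arc
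$a_p\to x_{k,\eps}$ is answered by $y_k$, and $b_p$ is not in $F$. Thus
$S$ is a non-empty semikernel of $F$, a contradiction.
\cqfd

\begin{lemma}\label{lem:route}
A wide subdigraph $F$ has a non-empty semikernel if and only if there
exist a route $R$ and $\sigma\in\{0,1\}^m$ such that:
\begin{enumerate}
\item[(i)] $x_{k,\sigma_k}\in F$ and $g(k,\sigma_k)\notin R$ for all
$1\leq k\leq m$;
\item[(ii)] $p(\lambda)\notin R$ whenever $x_\lambda\in F$.
\end{enumerate}
\end{lemma}

\proof
Given $R$ and $\sigma$, let
\[
S=\{a_i\mid i\in R\}\cup\{a_{n+1}\}\cup\{x_{k,\sigma_k}\mid 1\leq k\leq m\}.
\]
This set is independent, by (i), (ii) and the absence of conflicts in
$R$. By (ii), no single arc of $F$ goes from $S$ to a twin. For $i\in R$,
the arc $a_i\to b_i$ is answered by $a_j$, where $j$ is the next element
of $R\cup\{n+1\}$. The other single arcs leaving $S$ end in
$y_0,\dots,y_m$. They are answered by
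$x_{1,\sigma_1},\dots,x_{m,\sigma_m}$ and $a_1$ respectively. So $S$ is a
semikernel.

Conversely, let $S$ be a non-empty semikernel of $F$. If $s\in S$ and
$sw$ is a single arc of $F$, then $S$ contains an out-neighbour of $w$
that is not adjacent to $s$. Listing these out-neighbours gives the
following rules.
\[
\begin{array}{c|l|l|l}
&s\in S&w&S\text{ contains}\\\hline
1&a_i\ \ (1\leq i\leq n)&b_i&a_{i+1},\text{ or }a_j\text{ for a jump }(i,j)\\
2&a_{n+1}&y_0&x_{1,0}\text{ or }x_{1,1}\\
3&x_{k,\eps}\ \ (k<m)&y_k&x_{k+1,0}\text{ or }x_{k+1,1}\\
4&x_{m,\eps}&c_0&a_1\text{ or }b_1\\
5&b_i\ \ (1\leq i\leq n)&c_i&b_{i+1}\\
6&y_k\ \ (0\leq k<m)&x_{k+1,\eps}\in F&y_{k+1},\text{ or some }a_j\\
7&c_i\ \ (0\leq i<n)&a_{i+1}&c_{i+1},\text{ some }a_j,\text{ a twin, or some }b_h\text{ with }h<i
\end{array}
\]
In rule 7, the vertex $b_h$ comes from a jump $(h,i+1)$. In addition
$c_n\notin S$, because the out-neighbours $b_n$ and $b_{n+1}$ of
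$a_{n+1}$ are both adjacent to $c_n$.

We first prove that $S$ contains no $b_i$. Otherwise $b_{n+1}=y_0\in S$
by rule 5. Then $a_{n+1}\notin S$, so $S$ contains no $a_j$ by rule 1. By
rule 6, $S$ contains $y_1,\dots,y_m$, and therefore no twin. Since
$y_m=c_0$, there is a largest $i$ such that $c_0,\dots,c_i\in S$, and
$i<n$. Rule 7 gives $b_h\in S$ for some $h<i$. But $b_h$ is adjacent to
$c_h\in S$, a contradiction.

We now prove that $S$ contains some $a_j$. If not, it contains no twin by
rules 3 and 4, then no $c_i$ by rule 7, and then no $y_k$ by rule 6. So
$S$ is empty, a contradiction.

By rules 1 to 4, $S$ contains $a_{n+1}$, then a twin $x_{k,\sigma_k}$ for
each $k$, and then $a_1$. Starting from $a_1$ and applying rule 1, we
obtain a set of sites $R$ with $a_i\in S$ for all $i\in R$. Since $S$ is
independent, $R$ is a route and (i) holds. Finally, let
$\lambda=(k,\eps)$, and suppose that $p(\lambda)\in R$ and
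$x_\lambda\in F$. The arc $a_{p(\lambda)}\to x_\lambda$ must be answered
by $y_k$ or by $a_{g(\lambda)}$. The first is adjacent to
$x_{k,\sigma_k}$ and the second to $a_{p(\lambda)}$, so neither is in
$S$. This proves (ii).
\cqfd

Consider now a sentence
\[
\Phi=\forall u\in\{0,1\}^m\ \exists v\ \phi(u,v),
\]
where $\phi$ is in conjunctive normal form (CNF). Deciding whether $\Phi$
is true is $\PiP$-complete \cite{S76,W76}.

\begin{definition}
A set $M$ of terminals is \emph{good} if it contains a probe, and if
$\phi$ has a satisfying assignment $(u,v)$ such that $M$ contains
$g(k,u_k)$ or $p(k,u_k)$ for every $k$. A track \emph{represents} $\Phi$
if:
\begin{enumerate}
\item[(a)] the terminals of every route form a good set;
\item[(b)] every good set that contains no pair
$\{g(\lambda),p(\lambda)\}$ is the set of terminals of some route.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
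Suppose that $T$ represents $\Phi$. If $\Phi$ is true, then $D(T)$ is
critical. If $\phi(u,\cdot)$ is unsatisfiable for some $u$, then deleting
the twins $x_{1,u_1},\dots,x_{m,u_m}$ leaves a digraph without a kernel,
so that $D(T)$ is not critical.
\end{lemma}

\proof
Every route contains a probe, by (a). So condition (ii) of
Lemma~\ref{lem:route} fails for $F=D(T)$, and $D(T)$ has no kernel.

Suppose that $\Phi$ is true, and that $F$ is a critical proper induced
subdigraph. By Lemma~\ref{lem:wide}, $F$ is wide. Choose $\sigma$ with
$x_{k,\sigma_k}\in F$ for all $k$, and set $u_k=1-\sigma_k$. Since $F$ is
proper, $x_{l,u_l}\notin F$ for some $l$. The set
\[
M=\{p(l,u_l)\}\cup\{g(k,u_k)\mid k\neq l\}
\]
is good, because $\phi(u,\cdot)$ is satisfiable. By (b), it is the set of
terminals of a route, and this route satisfies (i) and (ii). So $F$ has a
non-empty semikernel, which contradicts Lemma~\ref{lem:classical}. Hence
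$D(T)$ is critical.

Suppose now that $\phi(u,\cdot)$ is unsatisfiable, and let $F$ be
obtained by deleting the twins $x_{k,u_k}$. If $F$ has a kernel, then
Lemma~\ref{lem:route} gives a route that contains neither $g(k,1-u_k)$
nor $p(k,1-u_k)$, for any $k$. Its terminals form a good set, and the
corresponding satisfying assignment must be of the form $(u,v)$. This is
a contradiction.
\cqfd

It remains to build the track. We do this in a form that will be used
again for planar digraphs.

A \emph{choice system} is a finite set of \emph{options}, partitioned
into non-empty \emph{blocks}, with a set of conflicting pairs of options.
A \emph{selection} is a set of options that meets every block and
contains no conflict. It is \emph{exact} if it meets every block once.

A \emph{segment} is a non-empty sequence of sites, with jumps between
some of them. Given two segments $A$ and $B$, the \emph{fork}
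$[A\,|\,B]$ is the segment
\[
s,\ A,\ t,\ t',\ B,\ s'
\]
with four new sites and two new jumps $(s,t')$ and $(t,s')$. In order to
go from $s$ to $s'$, one has to cross $A$ or $B$, and one can cross
either of them without entering the other.

\begin{lemma}\label{lem:track}
A track that represents $\Phi$ can be computed in polynomial time.
\end{lemma}

\proof
Regard the terminals as Boolean variables. We say that a CNF $\psi$
\emph{encodes} $\Phi$ if the sets of terminals that are true in its
satisfying assignments are exactly the good sets. One such CNF is the
conjunction of $\phi$, the clause $\bigvee_\lambda p(\lambda)$, and the
clauses
\[
(u_k\neq\eps)\vee g(k,\eps)\vee p(k,\eps)\qquad((k,\eps)\in\Lambda).
\]

Given any CNF $\psi$ that encodes $\Phi$, we define a choice system. Each
variable $z$ gives a block $\{z,\bar z\}$. Each clause gives a block with
one option per literal, and this option is in conflict with the opposite
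literal in the block of the variable. We add the conflicts
$\{g(\lambda),p(\lambda)\}$.

Given a selection, declare $z$ true when $\bar z$ is not selected. Then
$\psi$ is satisfied, and every true terminal is selected. Since a
superset of a good set is good, the selected terminals form a good set.
Conversely, let $M$ be a good set with no pair
$\{g(\lambda),p(\lambda)\}$. Take a satisfying assignment whose true
terminals are those of $M$, and choose a true literal in each clause.
This gives an exact selection whose set of terminals is $M$.

Finally, regard each option as a site, replace each block
$\{o_1,\dots,o_q\}$ with the segment
\[
[\,o_1\,|\,[\,o_2\,|\cdots[\,o_{q-1}\,|\,o_q\,]\cdots]\,],
\]
and concatenate these segments, placing $g(\lambda)$ before $p(\lambda)$.
Keep the same conflicts. The options on any route form a selection, and
every exact selection arises in this way. So (a) and (b) hold.
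\cqfd

\noindent
{\bf Proof of Theorem~\ref{thm:main} --~}
A digraph $D$ is critical if and only if no set of vertices is a kernel
of $D$ and, for every proper subset $U$ of the vertices, there exists a
kernel of $D[U]$. So the problem is in $\PiP$. It is $\PiP$-hard by
Lemmas~\ref{lem:reduction} and~\ref{lem:track}.
\cqfd

\section{Two variants for sparse digraphs}

\begin{theorem}\label{thm:cubic}
For every fixed $\ell\geq1$, deciding whether an oriented graph of maximum
degree three and girth at least $\ell$ is critical is $\PiP$-complete.
\end{theorem}

\begin{theorem}\label{thm:planar}
Deciding whether a planar digraph of maximum degree at most seven is
critical is $\PiP$-complete.
\end{theorem}

Thus Corollary~\ref{cor:certificates} holds inside each of these classes.

To prove Theorem~\ref{thm:cubic}, we replace each vertex with a directed
path. Splitting vertices into paths is a classical operation in kernel
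theory (see \cite{GN86}). Here, however, the arcs incident with a vertex
have to be spread along its path, and an induced subdigraph can then keep
one arc of a digon and lose the other. We make this harmless by attaching
the arcs in the same order on all the paths.

\begin{definition}
Let $D$ be a digraph in which each vertex has at most two entering and at
most two leaving single arcs. Number its digons $1,\dots,r-1$. The
\emph{rank} of an arc is the number of its digon, or $r$ if the arc is
single. The digraph $\widehat D$ contains, for each vertex $v$ of $D$, a
directed path
\[
v^{-2\ell r}\to\dots\to v^0\to\dots\to v^{2\ell r}
\]
called the \emph{thread} of $v$. For each arc $uv$ of rank $\rho$, it
contains the arc $u^{2\ell\rho}\to v^{-2\ell\rho}$, called the
\emph{link} of $uv$.
\end{definition}

\begin{remark}
\emph{$\widehat D$ is an oriented graph of maximum degree at most three.
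Indeed, an inner vertex of a thread is incident with at most one link,
and an end of a thread with at most two.}
\end{remark}

We call an induced subdigraph $H$ of $\widehat D$ \emph{centred} if its
intersection with each thread is either empty or a subpath
$v^i,\dots,v^j$ with $i\leq0\leq j$ and $i,j$ even. The \emph{trace} of
$H$ is the subdigraph of $D$ formed by the vertices $v$ with $v^0\in H$
and by the arcs whose links are in $H$. It need not be induced.

\begin{lemma}\label{lem:trace}
A centred subdigraph has a kernel if and only if its trace has a kernel.
\end{lemma}

\proof
The indicator functions of the kernels of a digraph are the
$\{0,1\}$-valued solutions of the equations
$z(w)=\prod_{w\to w'}(1-z(w'))$. Let $H$ be centred, with trace $F$. If
$t$ is odd or negative, the only out-neighbour of a vertex $v^t$ of $H$
is $v^{t+1}$. So the equations of $H$ are equivalent to the following
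ones. For odd $t$, $z(v^t)=1-z(v^{t+1})$. For even $t<0$,
$z(v^t)=z(v^0)$. For even $t\geq0$,
\[
z(v^t)=\prod\,(1-z(w^0)),
\]
where the product is taken over the arcs $vw$ of $F$ whose link starts at
$v^t$ or later on the thread. For $t=0$ these are the equations of $F$,
and the remaining equations determine the other values from the values
$z(v^0)$.
\cqfd

\begin{lemma}\label{lem:threads}
$\widehat D$ is critical if and only if $D$ is critical, and $\widehat D$
is kernel-perfect if and only if $D$ is kernel-perfect.
\end{lemma}

\proof
Let $H$ be a critical induced subdigraph of $\widehat D$. We claim that
$H$ consists of whole threads, and that its trace is a critical induced
subdigraph of $D$.

By Lemma~\ref{lem:classical}, every vertex of $H$ is on a directed cycle
of $H$. Such a cycle enters a thread at a negative even index and follows
it up to a positive even index. Hence $H$ is centred. Let $F$ be its
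trace. The induced subdigraphs of $F$ are the traces of the digraphs
obtained from $H$ by deleting threads. So $F$ is critical, by
Lemma~\ref{lem:trace}.

Let $uv$ be a single arc of $F$ of minimum rank $\rho$, and suppose that
$\rho<r$. Then $vu$ is an arc of $D$ of rank $\rho$. By
Lemma~\ref{lem:classical}, $F$ has a single arc leaving $v$ and a single
arc entering $u$, and both have rank at least $\rho$. Since $H$ is
centred, it contains $v^{2\ell\rho}$ and $u^{-2\ell\rho}$. Since $H$ is
induced, it contains the link of $vu$. So $uv$ is not single in $F$, a
contradiction.

Thus all the single arcs of $F$ have rank $r$. Each vertex of $F$ is the
head of one of them and the tail of another, so its whole thread is in
$H$. Consequently $F$ is induced, and the claim is proved.

By the claim, $\widehat D$ is kernel-perfect if $D$ is, and $D$ is
critical if $\widehat D$ is. By Lemma~\ref{lem:trace}, $D$ is
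kernel-perfect if $\widehat D$ is. Finally, if $D$ is critical, then
$\widehat D$ has no kernel by Lemma~\ref{lem:trace}, and by the claim its
only critical induced subdigraph is $\widehat D$ itself.
\cqfd

\noindent
{\bf Proof of Theorem~\ref{thm:cubic} --~}
In $D=D(T)$, each vertex has at most two entering and at most two leaving
single arcs. By Lemmas~\ref{lem:reduction}, \ref{lem:track}
and~\ref{lem:threads}, it only remains to bound the girth of
$\widehat D$. A cycle of the underlying graph that uses an edge of a
thread follows this thread between two links, so its length is more than
$2\ell$.

A cycle made only of links can use only links of rank $r$. At each of its
vertices it uses either two leaving links or two entering links. The only
vertices of $D$ with two leaving single arcs are the $a_{p(\lambda)}$ and
$y_0,\dots,y_{m-1}$. The cycle cannot use the link of
$a_{p(\lambda)}\to b_{p(\lambda)}$, because no other single arc enters
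$b_{p(\lambda)}$. Hence it cannot use the link of
$a_{p(\lambda)}\to x_\lambda$, and hence it cannot use any link that
enters the thread of a twin. So there is no such cycle.
\cqfd

\noindent
{\bf Proof of Theorem~\ref{thm:planar} --~}
We adapt the proof of Lemma~\ref{lem:track} so that $D(T)$ is planar. All
the steps below take polynomial time.\medskip

\noindent
{\bf Step 1: a plane formula.} Take a CNF that encodes $\Phi$, and split
its clauses in the usual way so that they have at most three literals.
Replace each terminal $z$ with a new variable $z'$, and add the clause
$z\vee\overline{z'}$. Since supersets of good sets are good, the formula
still encodes $\Phi$.

Draw its variable--clause incidence graph in a horizontal strip, with
polygonal edges, so that the edges at the terminals are not crossed. Put
the terminals
\[
g(m,\eps),\ p(m,\eps),\ \dots,\ g(1,\eps),\ p(1,\eps)
\]
from left to right on the upper boundary for $\eps=1$, and on the lower
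boundary for $\eps=0$. The rest of the drawing lies in the interior.

Lichtenstein \cite{L82} gave a fixed CNF, with at most three literals per
clause, whose incidence graph is drawn without crossings in a disc, with
four variables $z_1,z_2,z_3,z_4$ in this order on the boundary. An
assignment of these four variables extends to a satisfying one if and
only if $z_1=z_3$ and $z_2=z_4$. Use this gadget to remove every
crossing. Then replace each variable that has more than three occurrences
with one copy per occurrence, the copies being joined by a cycle of
implications. The resulting formula $\psi$ encodes $\Phi$. Its incidence
graph is plane, of maximum degree at most three, and each terminal occurs
once, positively.\medskip

\noindent
{\bf Step 2: a closed curve through the blocks.} Split the edges at each
vertex into two classes, possibly empty. At a variable, separate the
positive occurrences from the negative ones. At a clause, separate one
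edge from the others. Give distinct heights to the non-terminal vertices,
and bend the edges near each of them so that one class leaves upwards and
the other downwards. This is possible because, with at most three edges,
each class is an interval of the cyclic order.

Take the two boundary lines, the horizontal line through each
non-terminal vertex, and, if necessary, one more horizontal line in the
strip, so that the number of lines is odd. We may assume that edges cross
these lines transversally. Join consecutive lines alternately to the
right and to the left of the drawing. This gives a simple curve that runs
through the first and the last line from left to right. Close it with an
arc $\alpha$ outside the drawing, and call the closed curve $\gamma$. Let
side $1$ of $\gamma$ be the side that lies just above the first line, and
let side $0$ be the other one. Since the number of lines is odd, side $0$
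lies just below the last line.

Consider the choice system of $\psi$. Its blocks are the vertices of the
drawing, and each edge stands for a conflict. Whenever a conflict
$\{o,o'\}$ crosses $\gamma$, insert a new block $\{w,w'\}$ at the
crossing, and replace this conflict with $\{o,w\}$ and $\{w',o'\}$. A
selection still cannot contain both $o$ and $o'$, and every former exact
selection extends to the new block. Draw each conflict
$\{g(k,\eps),p(k,\eps)\}$, which joins two consecutive blocks, on side
$\eps$.

The blocks are now ordered along $\gamma$, and the conflicts are
non-crossing chords of $\gamma$. Each option \emph{faces} one side, on
which all its conflicts lie. In a block of size two, the options face
opposite sides. In a block of size three, two options face one side and
the third faces the other. The terminals of index $(k,\eps)$ face side
$\eps$.\medskip

\noindent
{\bf Step 3: the track.} Draw the two jumps of a fork $[A\,|\,B]$ as
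chords on opposite sides of $\gamma$. One of them covers $A$ and the
other covers $B$. So $A$ and $B$ remain accessible from opposite sides,
and we are free to choose which. We realize a block of size one by one
site, and a block $\{o,o'\}$ by the fork $[o\,|\,o']$.

Consider a block $\{o,o',o''\}$ in which $o$ faces side $\eps$, and
$o',o''$ face side $1-\eps$, in this order along $\gamma$. We realize it
by the segment
\[
\big[\,o\ \big|\ [\,o'\,|\,w\,]\,[\,w'\,|\,o''\,]\,\big],
\]
where $w,w'$ are new sites in conflict. The forks are drawn so that $o$,
$o'$ and $o''$ are accessible from the sides they face. The conflict
$\{w,w'\}$ is drawn on side $\eps$, under the jump that covers the two
inner forks, and it crosses nothing. A route contains at least one of
$o,o',o''$, and the segment can be crossed with any one of them alone.

Concatenate the segments in the order of $\gamma$. As in
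Lemma~\ref{lem:track}, we obtain a track $T$ that represents $\Phi$. Its
jumps and conflicts are non-crossing chords of $\gamma$.\medskip

\noindent
{\bf Step 4: the digraph.} Draw $Q$ along $\gamma\setminus\alpha$, and
$y_0,\dots,y_m$ along $\alpha$. Put the twin $x_{k,\eps}$ on side $\eps$,
between $y_{k-1}$ and $y_k$. The digons that come from jumps and
conflicts are drawn as the chords above. Join $x_{k,\eps}$ to
$a_{g(k,\eps)}$ and $a_{p(k,\eps)}$ by chords on side $\eps$. These
chords are nested, because of the order chosen for the terminals. They
cross no other chord. Indeed, on side $1$ no other chord joins the first
line to the rest of $\gamma$, and the same holds on side $0$ for the last
line.

It remains to draw the digons between vertices at distance two on $Q$.
For each site $i$, at most one of $a_i,b_i,c_i$ is incident with chords,
and these chords are all on the same side. Inserting a new site, without
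jumps or conflicts, just before $i$ shifts the later vertices of $Q$ by
three positions, and the track still represents $\Phi$. Proceeding along
the track, we can thus ensure that every vertex of $Q$ with a chord on
side $\eps$ has a position of parity $\eps$ on $Q$. Now draw each digon
between two vertices at distance two close to $\gamma$, on the side given
by the parity of their positions. It covers a single vertex, which has no
chord on that side. Hence $D(T)$ is planar.

Each $a_i$, $b_i$ or $c_i$ with $1\leq i\leq n$ has at most four
neighbours at distance at most two on $Q$, and at most three chords. The
other vertices have degree at most four. So the maximum degree is at most
seven, and we conclude with Lemma~\ref{lem:reduction}.
\cqfd

Deleting one twin transfers these results to kernel-perfect digraphs.

\begin{corollary}\label{cor:search}
Let $\mathcal C$ be the class of digraphs of Theorem~\ref{thm:cubic} or
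that of Theorem~\ref{thm:planar}. Kernel-perfectness is $\PiP$-complete
in $\mathcal C$. Moreover, unless $\mathrm P=\NP$, no polynomial-time
algorithm finds a kernel in every kernel-perfect digraph of $\mathcal C$.
\end{corollary}

\proof
Membership in $\PiP$ is clear. By adding a variable, we may assume that
$u_m$ does not occur in $\phi$. Let $D'=D(T)-x_{m,0}$, where $T$ is the
track built for Theorem~\ref{thm:planar}. If $\Phi$ is true, then $D(T)$
is critical, so $D'$ is kernel-perfect. If $\Phi$ is false, then
$\phi(u,\cdot)$ is unsatisfiable for some $u$ with $u_m=0$, and
Lemma~\ref{lem:reduction} gives an induced subdigraph of $D'$ without a
kernel. This proves the first assertion in the planar class.

For the second one, take $m=1$, so that $\phi$ is an arbitrary CNF in the
variables $v$. If $\phi$ is satisfiable then $D'$ is kernel-perfect, and
otherwise $D'$ itself has no kernel. So we can decide satisfiability by
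running the algorithm on $D'$ for its polynomial time bound and checking
its output.

For the other class, replace $D'$ with $\widehat{D'}$ and use
Lemmas~\ref{lem:trace} and~\ref{lem:threads}. The girth is bounded as in
the proof of Theorem~\ref{thm:cubic}.
\cqfd

\begin{remark}
\emph{Kernels can be found in polynomial time in several classes of
kernel-perfect digraphs \cite{PIM20}. Cs\'aji \cite{C26} recently proved
that the task is PPAD-hard for clique-acyclic orientations of perfect
graphs. Corollary~\ref{cor:search} concerns other kernel-perfect
digraphs, and it needs only the weaker assumption $\mathrm P\neq\NP$.}
\end{remark}

\section{Concluding remarks}

The degree bound of Theorem~\ref{thm:cubic} cannot be lowered. By
Lemma~\ref{lem:classical}, a critical digraph of maximum degree two is a
directed cycle, and a directed cycle is critical exactly when its length
is odd.

On the other hand, we have not been able to combine
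Theorems~\ref{thm:cubic} and~\ref{thm:planar}, because the passage from
$D$ to $\widehat D$ does not preserve planarity in general. The following
example shows that odd directed cycles are not the only critical digraphs
that satisfy both sets of restrictions.

\begin{example}
Let $D$ be the digraph of Example~\ref{ex:circulant} with $N=4$. It is
critical, so $\widehat D$ is critical by Lemma~\ref{lem:threads}. The
threads and the links of the single arcs form a Hamiltonian directed
cycle of $\widehat D$. The two links of the digon $0\leftrightarrow2$ can
be drawn inside this cycle without crossing, and those of
$1\leftrightarrow3$ outside. Thus $\widehat D$ is a critical planar
oriented graph of maximum degree three and girth at least $\ell$.
\end{example}

\begin{question}
What is the complexity of recognizing the critical digraphs among planar
oriented graphs, and among those of maximum degree three?
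\end{question}

\end{document}
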